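\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newcommand{\X}{{\mathcal X}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Ex}{{\mathbb E}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Nonlinear Index Coding with Random Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lubetzky and Stav asked for the length of an optimal index code when the side information graph is random. For linear codes, the answer is known up to a constant factor. For unrestricted codes, the best lower bound known to us is the size of the largest acyclic induced subgraph, which is far smaller.

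The question is answered here asymptotically for sparse random graphs. Over a fixed alphabet of size $q$, and for average degree up to $(1-\varepsilon)\log_q\ln n$, the optimal length for $G(n,p)$ is $n-\nu+o(n)$, where $\nu$ is the matching number. For a random digraph it is $n-o(n)$. Thus no code, linear or not, improves to first order on adding messages in pairs. It follows that separate index coding and error correction is asymptotically optimal on these graphs for $o(n)$ errors, and is within a factor $1+O(1/\log q)$ of optimal for any number of errors.

For every density $p\le 1/2$ with $np\to\infty$, a lower bound of order $\log^2(np)/p$ is proved. For $G(n,1/2)$ this raises the bound from $\Omega(\log n)$ to $\Omega(\log^2 n)$.

Finally, the Shannon inequalities are shown to be unable to give these results, since the polymatroid bound of a random graph is $O(\log(np)/p)$. The order of the optimal length for dense random graphs remains open.
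\end{abstract}

\section{Introduction}

\subsection{Background}

In the index coding problem of Birk and Kol~\cite{BK}, a sender holds $n$ messages and broadcasts to $n$ receivers. Receiver $i$ wants message $i$, and already holds the messages indexed by the out-neighbors of $i$ in a digraph $G$. The aim is to serve all receivers with a short broadcast. If two receivers each hold what the other wants, the sum of their messages serves both. A matching with $\nu$ edges therefore gives a code of length $n-\nu$.

Bar-Yossef \emph{et al.}~\cite{BBJK} showed that the best linear code has length $\kappa_q(G)$, the min-rank of $G$. They also showed that every code has length at least $\alpha(G)$, the order of the largest acyclic induced subgraph. Dau, Skachek and Chee~\cite{DSC} extended both bounds to a channel that corrupts $\delta$ symbols. They placed the optimal linear length between the lengths of the best classical codes of distance $2\delta+1$ and dimensions $\alpha(G)$ and $\kappa_q(G)$. Their upper bound comes from \emph{separation}, that is, an index code followed by a classical code, and they showed on the pentagon that separation can be suboptimal. This leaves open where the truth lies when $\alpha$ is much smaller than $\kappa_q$, and how much a joint or nonlinear design can gain.

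On special graphs, the gain from nonlinearity can be a factor of $n^{1-\varepsilon}$, as shown by Lubetzky and Stav~\cite{LS}. They asked what happens on a random graph. For linear codes, Haviv and Langberg~\cite{HL} proved a lower bound $\Omega(\sqrt n)$ at constant density. Golovnev, Regev and Weinstein~\cite{GRW} then found the order of the min-rank. It is $\Theta(n/\log n)$ at constant density and $\Theta(n)$ at constant average degree. These proofs are specific to linear codes. For unrestricted codes we know of no earlier bound on random graphs of larger order than $\alpha(G)$. That order is $\log n$ at constant density and $(n\log d)/d$ at average degree $d$.

The same problem is studied in terms of guessing games~\cite{Riis} and storage codes on graphs~\cite{Maz}. It is known there that triangle-free graphs can carry storage codes of rate close to one~\cite{BSY,HX}, whereas a matching gives rate at most one half. So the scarcity of triangles in a sparse random graph does not by itself make matchings optimal.

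\subsection{Our contribution}

Let $\ell_q(G,\delta)$ be the least length of a code, not necessarily linear, that serves $G$ over an alphabet of size $q$ and corrects $\delta$ errors. Put $\ell_q(G)=\ell_q(G,0)$.

Our main result, the \emph{matching bound} (Theorem~\ref{thm:main}), answers the question of Lubetzky and Stav in the sparse regime. For fixed $q$ and $np\le(1-\varepsilon)\log_q\ln n$, the random graph $G=G(n,p)$ satisfies, with high probability,
\begin{equation}\label{eq:intro1}
\ell_q(G)=n-\nu(G)+o(n).
\end{equation}
For the random digraph, the length is $n-o(n)$. At a large constant degree $d$, this exceeds $\alpha(G)$ by a factor of order $d/\log d$. It also shows that random regular graphs carry no storage codes of rate above $1/2+o(1)$. For error correction we obtain, when $q\ge 3$ and $k=n-\nu(G)$,
\[
k+2\delta-o(n)\le \ell_q(G,\delta)\le\left\lceil\frac{k+2\delta}{1-\log_q2}\right\rceil .
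\]
For every $q$ and $\delta=o(n)$, the length is $k+o(n)$. Both upper bounds are attained by separation.

Our second result (Theorem~\ref{thm:dense}) covers all $p\le 1/2$ with $np\to\infty$. With high probability,
\begin{equation}\label{eq:intro2}
\ell_q(G,\delta)\ge 2\delta+\frac{\ln^2(np)}{100\,p\ln q}.
\end{equation}

The standard converse in index coding is the polymatroid bound $b(G)$, the best bound obtainable from the Shannon inequalities~\cite{BKL}. We prove a limitation on it that is valid for every graph (Theorem~\ref{thm:poly}). For random graphs it gives $b(G)=O(\log(np)/p)$, so the Shannon inequalities can prove neither~(\ref{eq:intro1}) at large degree nor~(\ref{eq:intro2}).

We do not settle the dense case. For $G(n,1/2)$ the gap is now between $\log^2n$ and $n/\log n$. Our lower bounds also depend on the alphabet being fixed, and they do not determine the broadcast rate, where $q\to\infty$ first.

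Several earlier ideas enter the proofs. Weighing the number of decoders against the randomness of the wiring is the classical counting argument of circuit complexity, and the directed case is essentially an instance of it. The undirected case needs a sharp moment inequality, Lemma~\ref{lem:moment}. Its computation by types is akin to those of Bowen~\cite{Bowen} and of Backhausz and Szegedy~\cite{BS} for random regular graphs. The proof of~(\ref{eq:intro2}) passes to a spread subfamily, as in work on sunflowers~\cite{ALWZ}. Theorem~\ref{thm:poly} is in the spirit of Csirmaz's limitation for secret sharing~\cite{Csirmaz}, and its matroid resembles those of Balcan and Harvey~\cite{BH}.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:model} relates error-correcting index codes to storage codes. Section~\ref{sec:matching} proves the matching bound and applies it to error correction. Section~\ref{sec:dense} treats all densities, and Section~\ref{sec:poly} treats the polymatroid bound. Open questions are collected in Section~\ref{sec:concl}.

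\section{Preliminaries}\label{sec:prelim}

Let $[n]=\{1,\dots,n\}$ and $\Sigma=\mathbb Z_q$, where $q\ge2$. We write $x_S$ for the restriction of a vector $x$ to $S$, and $V_q(N,r)$ for the size of a Hamming ball of radius $r$ in $\Sigma^N$.

All digraphs are loopless, and an undirected graph is regarded as a symmetric digraph. The set of out-neighbors of $i$ is $\X_i$, and $\Y_i=[n]\setminus(\X_i\cup\{i\})$. Degree means out-degree unless stated otherwise. A set of vertices is \emph{independent} if it spans no arc. The subgraph induced on $U$ is $G[U]$.

In $G(n,p)$ each undirected edge, and in $D(n,p)$ each arc, is present independently with probability $p$. Throughout, $d=np$. A statement holds \emph{with high probability} (w.h.p.) if its probability tends to one as $n\to\infty$.

We use the following standard facts.

\emph{Fractional matchings}~\cite{LP}. Let $\nu(G)$ and $\nu^*(G)$ be the matching number and the fractional matching number of an undirected graph. By duality and half-integrality, the vertex set has a partition $I_0\cup U_0\cup S_0$ in which all neighbors of vertices of $I_0$ lie in $S_0$, and
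\begin{equation}\label{eq:half}
|S_0|+|U_0|/2=\nu^*(G).
\end{equation}
Some optimal fractional matching is supported on vertex-disjoint edges and odd cycles. Hence $\nu^*(G)-\nu(G)$ is at most half the largest number of vertex-disjoint cycles.

\emph{Finner's inequality}~\cite{Finner}. Let events $A_1,\dots,A_t$ be determined by independent random variables, each of which is involved in at most $m$ of the events. Then $\Pr(\bigcap_a A_a)\le\prod_a\Pr(A_a)^{1/m}$.

\emph{The Gilbert--Varshamov bound}~\cite{MS}. If $q^N\ge q^kV_q(N,2\delta)$, then $\Sigma^N$ contains a code with $q^k$ words and distance at least $2\delta+1$.

We also use the estimate $\sum_{j\le w}\binom nj\le(en/w)^w$ for $1\le w\le n$, and the Chernoff bound: a binomial variable with mean $\mu$ is below $\mu/2$ with probability at most $e^{-\mu/8}$.

\section{Error Correction and Storage Codes}\label{sec:model}

\begin{definition}
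A \emph{$\delta$-error-correcting index code} (ECIC) of length $N$ for $G$ is a map $E:\Sigma^n\to\Sigma^N$ for which there are decoders $D_i$, $i\in[n]$, satisfying $D_i(y,x_{\X_i})=x_i$ whenever $y$ is within distance $\delta$ of $E(x)$. The least such $N$ is $\ell_q(G,\delta)$.
\end{definition}

\begin{definition}
A set $C\subseteq\Sigma^n$ is a \emph{storage code} on $G$ if, for every $i$, any two words of $C$ that agree on $\X_i$ also agree at $i$. The \emph{guessing number} $\gamma_q(G)$ is the maximum of $\log_q|C|$ over all storage codes.
\end{definition}

For $\delta=0$, the next lemma is the usual link between the two notions~\cite{Riis,Maz}.

\begin{lemma}\label{lem:cover}
Suppose that $G$ has a $\delta$-ECIC of length $N$. Then $\Sigma^n$ is a union of at most $q^{N-2\delta}$ storage codes. Moreover,
\begin{align}
N-2\delta&\ge n-\gamma_q(G),\label{eq:singleton}\\
N-\log_qV_q(N,\delta)&\ge n-\gamma_q(G).\label{eq:hamming}
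\end{align}
\end{lemma}
\begin{IEEEproof}
For $y\in\Sigma^N$, let $C_y$ consist of the $x$ with $E(x)$ within distance $\delta$ of $y$. The decoders show that $C_y$ is a storage code. Counting the pairs $(x,y)$ with $x\in C_y$ gives~(\ref{eq:hamming}).

Two vectors whose codewords are within distance $2\delta$ lie in a common $C_y$. Being a storage code is a condition on pairs of words. So any set whose codewords are pairwise within distance $2\delta$ is a storage code. Since $\Sigma^n$ is not a storage code, $N>2\delta$. Grouping the vectors $x$ by the first $N-2\delta$ symbols of $E(x)$ gives the first claim, and hence~(\ref{eq:singleton}).
\end{IEEEproof}

\begin{lemma}\label{lem:restrict}
Let $[n]=I\cup U\cup S$ be a partition such that $\X_i\subseteq S$ for $i\in I$, and $\X_i\subseteq U\cup S$ for $i\in U$. Then
\[
\gamma_q(G)\le|S|+\gamma_q(G[U]).
\]
\end{lemma}
\begin{IEEEproof}
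In a storage code $C$, at least $q^{-|S|}|C|$ words agree on $S$. These words also agree on $I$. Their restrictions to $U$ are therefore distinct, and they form a storage code on $G[U]$.
\end{IEEEproof}

\section{The Matching Bound}\label{sec:matching}

\begin{theorem}[Matching bound]\label{thm:main}
Fix $q\ge2$ and $0<\varepsilon<1$, and let $np\le(1-\varepsilon)\log_q\ln n$. The following hold w.h.p.
\begin{enumerate}
\item For $G=G(n,p)$,
\[
\gamma_q(G)=\nu(G)+o(n),\quad \ell_q(G)=n-\nu(G)+o(n).
\]
\item For $G=D(n,p)$,
\[
\gamma_q(G)=o(n),\quad \ell_q(G)=n-o(n).
\]
\end{enumerate}
\end{theorem}

The proof fixes the decoding functions first and wires them at random afterwards. A moment of order $\log n$ shows that they have too many common solutions only with probability $e^{-\omega(n)}$. This is small enough for a union bound over all decoding functions.

\subsection{A Moment Inequality}

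Fix a set $U$ of size $u$ and integers $d_v\ge0$ for $v\in U$, with $M=\sum_vd_v>0$. The \emph{ports} are the $M$ pairs $h=(v,j)$ with $1\le j\le d_v$, and $o(h)=v$ is the owner of $h$. A \emph{wiring} is a map $\omega$ from the ports to $U$. A \emph{pairing} is a perfect matching $\mu$ of the ports, and it defines the wiring $\omega(h)=o(\mu(h))$. A \emph{rule} is a family $\varphi$ of arbitrary functions $\varphi_v:\Sigma^{d_v}\to\Sigma$. Let $C(\omega,\varphi)$ be the set of $x\in\Sigma^U$ with
\begin{equation}\label{eq:fix}
x_v=\varphi_v\big(x_{\omega(v,1)},\dots,x_{\omega(v,d_v)}\big)\quad\text{for all }v\in U.
\end{equation}

\begin{lemma}\label{lem:moment}
Fix a rule $\varphi$ and an integer $r\ge1$, and put $Q=q^r$.
\begin{enumerate}
\item If $M$ is even and $\omega$ comes from a uniformly random pairing, then
\[
\Ex\,|C(\omega,\varphi)|^r\le(M+1)^{Q^2+1}\,Q^{u/2}.
\]
\item If $\omega$ is a uniformly random wiring, then
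\[
\Ex\,|C(\omega,\varphi)|^r\le(u+1)^{Q}.
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Let $\Gamma=\Sigma^r$, and let $\varphi_v$ act on $\Gamma^{d_v}$ coordinatewise. Then $|C(\omega,\varphi)|^r$ is the number of solutions $y\in\Gamma^U$ of~(\ref{eq:fix}).

1) A \emph{view} is a map $a$ from the ports to $\Gamma$. It defines a vector $y^a\in\Gamma^U$ by
\[
y^a_v=\varphi_v\big(a(v,1),\dots,a(v,d_v)\big).
\]
The \emph{type} of a port $h$ under $a$ is the pair $(y^a_{o(h)},a(h))$. The \emph{profile} of $a$ is the array $m=(m_{\sigma\tau})_{\sigma,\tau\in\Gamma}$ that counts the ports of each type. Let $\A_m$ be the set of views with profile $m$, and put $m!=\prod_{\sigma,\tau}m_{\sigma\tau}!$.

Call a pairing $\mu$ \emph{compatible} with $a$ if $a(h)=y^a_{o(\mu(h))}$ for all $h$. Equivalently, $\mu$ matches every port of type $(\sigma,\tau)$ with a port of type $(\tau,\sigma)$. For fixed $\mu$, the map $a\mapsto y^a$ is a bijection from the compatible views to the solutions of~(\ref{eq:fix}). It therefore suffices to count the compatible pairs $(\mu,a)$.

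A view has a compatible pairing only if its profile $m$ is symmetric and has even diagonal entries. For any ordering of $\Gamma$, the number of such pairings is then
\begin{equation}\label{eq:pairings}
\prod_{\sigma<\tau}m_{\sigma\tau}!\,\prod_\sigma(m_{\sigma\sigma}-1)!!\;\le\;\sqrt{m!}\,.
\end{equation}

To bound $|\A_m|$, we wire two copies of $U$ to each other. Consider the triples $(a,a',\pi)$ in which $a,a'\in\A_m$, and $\pi$ is a permutation of the ports that takes each port of type $(\sigma,\tau)$ under $a$ to a port of type $(\tau,\sigma)$ under $a'$. Since $m$ is symmetric, there are exactly $|\A_m|^2\,m!$ such triples.

Each triple is determined by $\pi$ and $y^a$. Indeed, the identity $a'(\pi(h))=y^a_{o(h)}$ gives $a'$. The rule then gives $y^{a'}$, and the identity $a(h)=y^{a'}_{o(\pi(h))}$ gives $a$. Therefore
\begin{equation}\label{eq:double}
|\A_m|^2\,m!\le M!\,Q^u .
\end{equation}

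By~(\ref{eq:pairings}) and~(\ref{eq:double}), each profile accounts for at most $\sqrt{M!\,Q^u}$ compatible pairs. There are at most $(M+1)^{Q^2}$ profiles, and the number of pairings is $(M-1)!!\ge\sqrt{(M-1)!}$. The expectation is thus at most $(M+1)^{Q^2}\sqrt M\,Q^{u/2}$.

2) Let $\lambda$ be the empirical distribution of the entries of $y\in\Gamma^U$. Let $P_{v,\lambda}$ be the distribution of $\varphi_v$ evaluated at $d_v$ independent samples from $\lambda$. The ports are wired independently, so $y$ is a solution with probability $\prod_vP_{v,\lambda}(y_v)$. For fixed $\lambda$, this product sums to one over all $y\in\Gamma^U$. There are at most $(u+1)^Q$ possible $\lambda$.
\end{IEEEproof}

\begin{example}
If all $d_v=1$ and all $\varphi_v$ are the identity, then every pairing has $|C(\omega,\varphi)|^r=Q^{u/2}$. The exponent $u/2$ in part~1 is therefore exact.
\end{example}

\subsection{From Ports to Random Graphs}

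Assume the hypotheses of Theorem~\ref{thm:main}, and put
\begin{gather*}
\Delta=\lfloor(1-\varepsilon/2)\log_q\ln n\rfloor,\qquad r=\lfloor\tfrac13\log_qn\rfloor,\\
B=nq^\Delta,\qquad s=6B/r .
\end{gather*}
Since $B\le n(\ln n)^{1-\varepsilon/2}$, we have $s=o(n)$. Let $\theta=1/2$ for $G(n,p)$ and $\theta=0$ for $D(n,p)$.

\begin{lemma}\label{lem:induced}
W.h.p., every $U\subseteq[n]$ for which $G[U]$ has maximum degree at most $\Delta$ satisfies
\[
\gamma_q(G[U])\le\theta|U|+s.
\]
\end{lemma}
\begin{IEEEproof}
Let $n$ be large. Fix $U$ of size $u$, and degrees $d_v\le\Delta$ with sum $M$. We may assume $M>0$, because a graph with no arcs has guessing number zero. We work with pairings in the undirected case and with arbitrary wirings in the directed case. Call one \emph{bad} if $|C(\omega,\varphi)|>q^{\theta u+s}$ for some rule $\varphi$.

There are $\prod_vq^{q^{d_v}}\le q^B$ rules. Since $Q=q^r\le n^{1/3}$ and $M\le n^2$, both $(M+1)^{Q^2+1}$ and $(u+1)^Q$ are at most $q^B$. By Lemma~\ref{lem:moment} and Markov's inequality, the fraction of bad pairings or wirings is at most
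\begin{equation}\label{eq:bad}
q^B\cdot q^B\cdot q^{-rs}=q^{-4B}.
\end{equation}

Let $H$ be a simple graph on $U$ with degrees $(d_v)$. Numbering the edges at each vertex yields $\prod_vd_v!$ distinct pairings, and each of them determines $H$. For each such pairing, any storage code on $H$ is contained in $C(\omega,\varphi)$ for some $\varphi$. So all of these pairings are bad if $\gamma_q(H)>u/2+s$.

Also, $\Pr(G[U]=H)\le p^{M/2}$. Hence $G[U]$ has degrees $(d_v)$ and violates the claim with probability at most
\[
q^{-4B}\,p^{M/2}\,\frac{(M-1)!!}{\prod_vd_v!}.
\]
The sum of $1/\prod_vd_v!$ over all sequences with total $M=2j$ is $u^{2j}/(2j)!$, and $(2j-1)!!/(2j)!=1/(2^jj!)$. Summing over all degree sequences therefore gives at most
\[
q^{-4B}\sum_{j\ge0}\frac{(pu^2/2)^j}{j!}\le q^{-4B}e^{dn}.
\]

In the directed case there are $u^M$ wirings. Each digraph $H$ again yields $\prod_vd_v!$ of them, and $\Pr(G[U]=H)\le p^M$. The same sum is then at most
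\[
q^{-4B}\prod_{v\in U}\sum_{j\ge0}\frac{(pu)^j}{j!}\le q^{-4B}e^{dn}.
\]

Finally, $e^{dn}\le q^B$ because $d\le\Delta\le q^\Delta\ln q$, and there are $2^n\le q^B$ sets $U$. The total failure probability is at most $q^{-2B}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
Let $Z$ be the set of vertices of degree greater than $\Delta$. By Chebyshev's inequality, a given vertex lies in $Z$ with probability at most $d/(\Delta-d)^2=o(1)$. So $|Z|=o(n)$ w.h.p.

In the directed case, apply Lemma~\ref{lem:restrict} with $S=Z$ and $I=\varnothing$, and then Lemma~\ref{lem:induced}. This gives $\gamma_q(G)\le|Z|+s=o(n)$. The claim on $\ell_q(G)$ follows from~(\ref{eq:singleton}) and the trivial bound $\ell_q(G)\le n$.

In the undirected case, take the partition in~(\ref{eq:half}). Apply Lemma~\ref{lem:restrict} with $S=S_0\cup Z$, $U=U_0\setminus Z$ and $I=I_0\setminus Z$. Lemma~\ref{lem:induced} holds for all sets simultaneously, so it applies to this $U$. We obtain
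\[
\gamma_q(G)\le|S_0|+|Z|+|U_0|/2+s=\nu^*(G)+o(n).
\]

Let $L=\lfloor\sqrt{\ln n}\rfloor$. The expected number of cycles of length at most $L$ is at most $L(1+d)^L=n^{o(1)}$. A family of vertex-disjoint longer cycles has at most $n/L$ members. Thus $\nu^*(G)=\nu(G)+o(n)$ w.h.p. This gives $\gamma_q(G)\le\nu(G)+o(n)$ and, by~(\ref{eq:singleton}), $\ell_q(G)\ge n-\nu(G)-o(n)$.

Conversely, fix a maximum matching. Sending the sum of the messages on each of its edges, together with every unmatched message, gives $\ell_q(G)\le n-\nu(G)$. Then $\gamma_q(G)\ge\nu(G)$ by~(\ref{eq:singleton}).
\end{IEEEproof}

\begin{corollary}
Fix $q\ge2$ and $\Delta\ge1$. A uniformly random $\Delta$-regular graph $G$ on $n$ vertices satisfies $\gamma_q(G)\le n/2+O(n/\log n)$ w.h.p.
\end{corollary}
\begin{IEEEproof}
The derivation of~(\ref{eq:bad}) applies with this $\Delta$, with $U=[n]$, and with all $d_v=\Delta$. Here $s=O(n/\log n)$. A uniform pairing gives a simple graph with probability bounded away from zero, and conditioned on this event the graph is uniform~\cite{Bollobas}.
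\end{IEEEproof}

\begin{example}
Let $d>0$ be constant. Let $a$ be the smallest root of $a=d\exp(-de^{-a})$, and put $a'=de^{-a}$. The Karp--Sipser formula~\cite{KS} states that $\nu(G(n,d/n))/n$ tends in probability to $1-(a+a'+aa')/(2d)$. Hence, for every fixed alphabet,
\[
\frac{\ell_q(G(n,d/n))}{n}\longrightarrow\frac{a+a'+aa'}{2d}
\]
in probability. For $d=1$ the limit is about $0.728$.
\end{example}

\begin{remark}
Allowing the receivers to fail does not help. Suppose that, on a noiseless channel, all receivers decode correctly for a fraction $\eta$ of the vectors $x$. Those of these vectors that share a codeword form a storage code, so $N\ge n-\gamma_q(G)-\log_q(1/\eta)$. The lengths in Theorem~\ref{thm:main} are therefore necessary even for $\eta=q^{-o(n)}$.
\end{remark}

\subsection{Application: Separation of Index Coding and Error Correction}

\begin{corollary}\label{cor:ecic}
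Assume the hypotheses of Theorem~\ref{thm:main}. Let $k=n-\nu(G)$ for $G(n,p)$, and $k=n$ for $D(n,p)$. W.h.p., for all $\delta$ simultaneously, $N=\ell_q(G,\delta)$ satisfies
\begin{gather*}
N\ge k+2\delta-o(n),\\
N-\log_qV_q(N,\delta)\ge k-o(n).
\end{gather*}
If $\delta=o(n)$, then $N=k+o(n)$. If $q\ge3$, then for every $\delta$,
\[
N\le\left\lceil\frac{k+2\delta}{1-\log_q2}\right\rceil .
\]
Both upper bounds are attained by separation.
\end{corollary}
\begin{IEEEproof}
The lower bounds follow from Lemma~\ref{lem:cover} and Theorem~\ref{thm:main}. For the upper bounds, take the index code of length $k$ from the proof of that theorem. Protect it by a Gilbert--Varshamov code of length $N'$, which exists if $N'-\log_qV_q(N',2\delta)\ge k$. When $\delta=o(n)$, this holds for some $N'=k+o(n)$. In general, use $V_q(N',2\delta)\le2^{N'}q^{2\delta}$.
\end{IEEEproof}

\begin{remark}
For a prime power $q$, the scheme above can be made linear over $\mathbb F_q$. So on these graphs the $\kappa$-bound of~\cite{DSC} is tight to first order for $\delta=o(n)$, even against nonlinear joint designs. The $\alpha$-bound of~\cite{DSC} involves the dimension $\alpha(G)$, which is only $O((n\log d)/d)$ for $d\ge3$.
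\end{remark}

\section{A Bound for All Densities}\label{sec:dense}

Once $q^d$ exceeds $\log n$, there are too many rules for the preceding argument. In this section we examine instead how a code treats message vectors of small weight.

\begin{theorem}\label{thm:dense}
Let $p\le1/2$ and $d=np\to\infty$. Let $G$ be $G(n,p)$ or $D(n,p)$. W.h.p., for all $q\ge2$ and $\delta\ge0$,
\[
\ell_q(G,\delta)\ge2\delta+\frac{\ln^2d}{100\,p\ln q}.
\]
\end{theorem}

Put $w=\lfloor(\ln d)/(20p)\rfloor$ and $t=\lceil d^{1/8}\rceil$. For large $n$,
\begin{equation}\label{eq:est}
\begin{gathered}
\frac nd\le\frac{\ln d}{25p}\le w\le\frac n2,\qquad\frac{4en}{w}\le d,\\
(1-p)^w\ge e^{-2pw}\ge d^{-1/10}.
\end{gathered}
\end{equation}
We need three properties of the random graph, which are verified in the Appendix.

\begin{lemma}\label{lem:props}
W.h.p., $G$ has the following properties.
\begin{enumerate}
\item[(P1)] It has at least $d^{3w/4}$ independent sets of size $w$.
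\item[(P2)] If $|Z|\le nd^{-5}$, then at most $w$ vertices have an out-neighbor in $Z$.
\item[(P3)] Let $T_1,\dots,T_t$ be sets of size at most $w$, with no vertex in more than $48$ of them. Let $W$ be a set of size $tw$ disjoint from all of them. Then some $i\in W$ has no out-neighbor in some $T_a$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:spread}
Let $n$ be large, and let $G$ satisfy (P2) and (P3). Then a storage code on $G$ contains the indicator vectors of at most $d^{w/2}$ independent sets of size $w$.
\end{lemma}
\begin{IEEEproof}
Let $\F$ be the family of these sets, and assume that it is nonempty. We first note that
\begin{equation}\label{eq:dom}
S,T\in\F,\ \ i\in S\setminus T\quad\Longrightarrow\quad\X_i\cap T\ne\varnothing .
\end{equation}
Otherwise, as $S$ is independent, both indicator vectors would vanish on $\X_i$ while differing at $i$.

For $K\subseteq[n]$, let $\F_K=\{S\setminus K:K\subseteq S\in\F\}$. Put $\lambda=d^{1/4}$, and choose $K$ to maximize $\lambda^{|K|}|\F_K|$. The members of $\F_K$ have size $u=w-|K|$. Comparison with the empty set gives
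\[
|\F|\le\lambda^{|K|}|\F_K|\le d^{w/4}\binom nu .
\]
If $u\le w/4$, then $\binom nu\le(4en/w)^{w/4}\le d^{w/4}$, and the lemma follows. We now assume $u>w/4$ and derive a contradiction.

Let $\pi_v$ be the fraction of members of $\F_K$ that contain $v$. Then $\sum_v\pi_v=u$, and $\pi_v\le1/\lambda$ by the choice of $K$. Hence the union $A$ of the members of $\F_K$ satisfies $|A|\ge u\lambda\ge3tw$.

Choose $T_1,\dots,T_t$ independently and uniformly from $\F_K$. Let $Z$ be the set of vertices that lie in at least $49$ of them. Then
\[
\Ex|Z|\le\sum_v(t\pi_v)^{49}\le wt^{49}\lambda^{-48}\le nd^{-5}.
\]
Fix a choice with $|Z|\le nd^{-5}$. Delete from $A$ the vertices of $T_1,\dots,T_t$, and all vertices that have an out-neighbor in $Z$. By (P2), at least $3tw-tw-w\ge tw$ vertices remain. Let $W$ consist of $tw$ of them.

Each $i\in W$ lies outside $K$ and belongs to some member of $\F$ that contains $K$. That member is independent, so $i$ has no out-neighbor in $K$. Apply~(\ref{eq:dom}) with $T=K\cup T_a$. It follows that $i$ has an out-neighbor in $T_a$, and hence in $T_a\setminus Z$, for every $a$. The sets $T_a\setminus Z$ and $W$ contradict (P3).
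\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:dense}]
By (P1) and Lemma~\ref{lem:spread}, at least $d^{w/4}$ storage codes are needed to cover $\Sigma^n$. By Lemma~\ref{lem:cover}, a $\delta$-ECIC of length $N$ therefore has $q^{N-2\delta}\ge d^{w/4}$. It remains to use $w\ge(\ln d)/(25p)$.
\end{IEEEproof}

\section{The Polymatroid Bound}\label{sec:poly}

Following~\cite{BKL}, let $b(G)$ be the minimum of $h(\varnothing)$ over all nonnegative, nondecreasing, submodular functions $h$ on the subsets of $[n]$ that satisfy
\begin{gather*}
h([n])\ge n,\qquad h(S\cup\{i\})\le h(S)+1,\\
h(S\cup\{i\})=h(S)\quad\text{whenever }\X_i\subseteq S .
\end{gather*}
Here $h(S)$ stands for the joint entropy of the broadcast and the messages in $S$. One has $\alpha(G)\le b(G)\le\ell_q(G)$ for every $q$.

\begin{theorem}\label{thm:poly}
Let $L\ge1$. Suppose that $G$ has no two disjoint vertex sets $J,T$ of size $L$ with no arc from $J$ to $T$. Then $b(G)\le3L$.
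\end{theorem}
\begin{IEEEproof}
Let $c(T)=|\{i:T\subseteq\Y_i\}|$. This function is nonincreasing and supermodular. By hypothesis, $c(T)<L$ whenever $|T|\ge L$. Let $\T$ consist of $\varnothing$ and all sets of size at least $L$. Put $g(\varnothing)=0$, and put $g(T)=3L-c(T)$ for the other $T\in\T$, so that $2L\le g(T)\le3L$ for these sets. Define
\[
\rho(S)=\min_{T\in\T,\ T\subseteq S}\big(|S\setminus T|+g(T)\big).
\]
Clearly $0\le\rho(S)\le\min(|S|,3L)$ and $\rho(S\cup\{i\})\le\rho(S)+1$.

\emph{Submodularity.} Put $f(T)=g(T)-|T|$, so that $\rho(S)=|S|+\min_Tf(T)$. It suffices to show that for all $T,T'\in\T$ there is $T^*\in\T$ with $T^*\subseteq T\cap T'$ and
\[
f(T)+f(T')\ge f(T\cup T')+f(T^*).
\]
If $T$ or $T'$ is empty, take $T^*=\varnothing$. If $|T\cap T'|\ge L$, take $T^*=T\cap T'$ and use the supermodularity of $c$. In the remaining case take $T^*=\varnothing$. The left side then exceeds the right side by
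\[
g(T)+g(T')-g(T\cup T')-|T\cap T'|\ge4L-3L-L=0 .
\]

\emph{Increments.} Let $i\notin S$, and let $T$ attain the minimum for $S\cup\{i\}$. If $i\notin T$, then $\rho(S)\le\rho(S\cup\{i\})-1$.

Now let $i\in T$. If $|T|=L$, the value at $T$ would be at least $|S|+1+L$, which exceeds the value at $\varnothing$. So $|T|>L$ and $T\setminus\{i\}\in\T$. This gives
\[
\rho(S)\le\rho(S\cup\{i\})-\big(c(T\setminus\{i\})-c(T)\big).
\]
The subtracted term is nonnegative. If $S\subseteq\Y_i$, it is at least one, since $\Y_i$ contains $T\setminus\{i\}$ but not $T$.

Thus $\rho$ is nondecreasing, and $\rho(S\cup\{i\})=\rho(S)+1$ for all $S\subseteq\Y_i$. Consequently, the function $h(S)=|S|+\rho([n]\setminus S)$ meets all the constraints, and $h(\varnothing)\le3L$.
\end{IEEEproof}

\begin{corollary}
If $d=np\ge3$, then both $G(n,p)$ and $D(n,p)$ satisfy $b(G)\le12(\ln d)/p+3$ w.h.p.
\end{corollary}
\begin{IEEEproof}
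Let $L=\lceil4(\ln d)/p\rceil$, which is at least $4\ln n$. The expected number of pairs $(J,T)$ as in Theorem~\ref{thm:poly} is at most
\[
\binom nL^2(1-p)^{L^2}\le\big((en/L)^2e^{-pL}\big)^L\le d^{-2L}=o(1).
\]
\end{IEEEproof}

\begin{remark}
For fixed $q$, Theorem~\ref{thm:main} exceeds $b(G)$ by a factor $\Omega(d/\log d)$, and Theorem~\ref{thm:dense} exceeds it by a factor $\Omega(\log d)$. The function $\rho$ is the rank function of a matroid. Almost every graph is therefore served, in the matroid sense, in rank $O(\log n)$, although a linear code over a fixed field needs length $\Theta(n/\log n)$~\cite{GRW}.
\end{remark}

\section{Conclusions}\label{sec:concl}

We have found the optimal length of unrestricted index codes, to first order, for sparse random side information over a fixed alphabet. Matchings are optimal in the undirected case, and side information gives no first-order saving in the directed case. With $o(n)$ errors, separation loses nothing to first order. At all higher densities up to $1/2$, the optimal length still exceeds the polymatroid bound by an unbounded factor.

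Three questions remain. The first is whether a linear lower bound holds for degrees well beyond $\log\log n$, and more broadly whether $\ell_2(G(n,1/2))$ has order $n/\log n$. The second is whether the matching bound survives when $q\to\infty$ for a fixed graph. By Theorem~\ref{thm:poly}, a proof for large degree would have to go beyond the Shannon inequalities. The third concerns small alphabets and a linear number of errors. There, Corollary~\ref{cor:ecic} leaves a gap between the Hamming and Gilbert--Varshamov bounds, and we do not know whether a joint design can beat the best classical code.

\appendix[Proof of Lemma~\ref{lem:props}]

By~(\ref{eq:est}), there are at most $(en/w)^w\le d^w$ vertex sets of size at most $w$.

(P1) Fix $T$ with $|T|\le w$. The number of vertices outside $T$ with no arc to or from $T$ is binomial, with mean at least $(n/2)(1-p)^{2w}\ge nd^{-1/5}/2$. It is below $nd^{-1/5}/4$ with probability at most $\exp(-nd^{-1/5}/16)$. Since $d^w\le\exp(n\ln^2d/(20d))$, w.h.p. this happens for no $T$. Choosing vertices one at a time then gives at least
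\[
\frac{(nd^{-1/5}/4)^w}{w!}\ge\left(\frac{5d^{4/5}}{\ln d}\right)^w\ge d^{3w/4}
\]
independent sets of size $w$.

(P2) The sum of the squared in-degrees has expectation at most $n(d^2+d)$, so w.h.p. it is at most $nd^3$. By the Cauchy--Schwarz inequality, the number of arcs entering vertices of $Z$ is then at most $\sqrt{|Z|\,nd^3}\le n/d\le w$.

(P3) Fix $T_1,\dots,T_t$ and $W$. For $i\in W$, consider the $t$ events that $i$ has an out-neighbor in $T_a$. Each has probability at most $1-d^{-1/10}$, and each possible arc from $i$ is involved in at most $48$ of them. By Finner's inequality, they all occur with probability at most $\exp(-td^{-1/10}/48)$.

Since $W$ is disjoint from the sets $T_a$, different vertices of $W$ involve disjoint sets of random choices, in both models. There are at most $d^{2tw}$ choices for $T_1,\dots,T_t$ and $W$. So (P3) fails with probability at most
\[
\exp\Big(-tw\big(td^{-1/10}/48-2\ln d\big)\Big).
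\]
This tends to zero, because $td^{-1/10}\ge d^{1/40}$. \hfill\IEEEQED

\end{document}
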